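\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OO}{\mathcal{O}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bf Long water waves on a shear current, the third-order KdV-type
equation and its integrable cases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Long surface waves on an ideal fluid with an arbitrary shear current and
surface tension are considered. From the Hamiltonian structure we derive the
KdV-type equation of third order in the scale parameter, one order beyond the
usual higher-order KdV equation (HKdV). We obtain a closed formula for the
obstacle to transforming it into the KdV hierarchy. For every constant
vorticity the obstacle is positive if surface tension is absent or weak. There
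are nevertheless integrable cases. For irrotational waves the obstacle vanishes
at exactly two Bond numbers, and integrability then ends at the following
order. For pure gravity waves on a parabolic current with no shear at the
surface it vanishes on a finite, non-empty set of Froude numbers.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (2010):} 76B15, 76B45, 35Q35,
37K10.

\noindent{\bf Keywords:} Water waves, Shear currents, Surface tension, KdV
hierarchy, Near-identity transformation, Asymptotic integrability.

\section{Introduction}

In 1985 Y. Kodama \cite{Kod} showed that a near-identity transformation (NIT)
takes the first correction to the KdV equation into the KdV hierarchy. We count
KdV as the first order of the long-wave expansion, so this is integrability at
second order. For irrotational water waves it is developed in \cite{DGH,Bam}.
Ivanov \cite{Iv} derived the second-order equation (HKdV) from Zakharov's
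Hamiltonian \cite{Z68} and related it to three integrable equations, leaving
vorticity open. Two layers with constant vorticities are treated at the same
order in \cite{HIS}, and a parabolic current at first order in \cite{CI}. For
general currents the first- and second-order equations are found in
\cite{FJ,GPP}.

At third order there is one obstacle to integrability, a number $\mu$ built from
the twelve higher-order coefficients of the equation \cite{HK}. The third-order
equation for irrotational gravity waves is known \cite{Mar,HFS}, and its solitary
waves interact inelastically \cite{Mar}. For the Fermi--Pasta--Ulam chain the
condition $\mu=0$ was worked out in \cite{GPR}.

We derive the third-order equation for an arbitrary current with surface tension
(Theorem \ref{t1}). We then express $\mu$ through the linear dispersion relation
along a simple wave and the curvature of that wave (Theorem \ref{t2}). This
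decides third-order integrability for every constant vorticity and surface
tension for which the KdV dispersion is non-zero (Theorem \ref{t3}). It also
gives currents on which pure gravity waves are integrable at third order
(Theorem \ref{t4}). To our knowledge, these currents and the two Bond numbers of
Theorem \ref{t3} are the first cases in which the surface wave problem is shown
to be integrable beyond second order. As in \cite{Iv,HK}, the statements concern
the formal long-wave expansion.

\section{Setup and governing equations}

An inviscid, incompressible fluid of unit density occupies the domain
$0<z<h+\eta(x,t)$. The acceleration due to gravity is $g$ and the coefficient of
surface tension is $\sigma\ge0$. The velocity is $(u,w)=(\psi_z,-\psi_x)$, with
$\psi=0$ on the bottom. The subscript $s$ denotes surface values. The
undisturbed flow is a smooth current $U(z)$.

As in the theory of the Benney equations \cite{Z80}, we foliate the fluid by
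material curves $z=Z(x,\zeta,t)$, $0\le\zeta\le1$, with $Z=0$ at $\zeta=0$ and
$Z=h+\eta$ at $\zeta=1$. We put $J=Z_\zeta>0$. The vorticity $\omega=u_z-w_x$ is
carried by the particles, so for waves on the given current it is a fixed
function $\omega(\zeta)$. Let $\uu=u_s+w_s\eta_x$. With $x$-derivatives taken at
fixed $\zeta$, the definitions of $\psi$ and $\omega$ read
\begin{equation}\label{kin}
\psi=\int_0^\zeta Ju\,d\zeta,\quad w=uZ_x-\psi_x,\quad
u+wZ_x=\uu-\int_\zeta^1\big(J\omega+(Jw)_x\big)\,d\zeta .
\end{equation}
On each material curve $Z_t+uZ_x=w$, and the Euler equations with pressure $P$
give
\[
(u+wZ_x)_t+\Big(u(u+wZ_x)-\tfrac12(u^2+w^2)+P+gZ\Big)_x=0 .
\]
Hence the state $X=(Z,\uu)$ satisfies
\begin{gather}
X_t+\partial_xF[X]=0,\qquad F=(\psi,\mathcal B),\label{sys}\\
\mathcal B=u_s\uu-\tfrac12(u_s^2+w_s^2)+g\eta
-\sigma\Big(\eta_x\big/\sqrt{1+\eta_x^2}\Big)_x.\notag
\end{gather}
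We regard $X(x,t)$ as an element of the Banach space
$\mathcal V=\{Z\in C^1[0,1]:Z(0)=0\}\times\mathbb R$.

The long-wave expansion is obtained by iterating \eqref{kin}, starting from
\begin{equation}\label{M}
u=M:=\uu-\int_\zeta^1J\omega\,d\zeta .
\end{equation}
Each iteration adds two $x$-derivatives and otherwise uses only products and
integrals in $\zeta$. Thus $F$ is a formal series of continuous polynomial maps
of $X,X_x,X_{xx},\dots$, and every term contains an even number of
$x$-derivatives.

\section{Hamiltonian formulation}

Up to the subtraction of its undisturbed density, the energy is
\[
H=\int_{\mathbb R}\Big(\tfrac12\int_0^1J(u^2+w^2)\,d\zeta+\tfrac12g\eta^2
+\sigma\sqrt{1+\eta_x^2}\Big)dx .
\]
Take a variation $\delta X$ with compact support in $x$, and let $\delta_E$
denote the induced variation at fixed $(x,z)$. By Green's Theorem the kinetic
energy varies by
\[
\int\Big(\tfrac12(u_s^2+w_s^2)\delta\eta
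+\psi_s(\delta_Eu+\eta_x\delta_Ew)_s\Big)dx-\iint\psi\,\delta_E\omega\,dz\,dx .
\]
Here
\[
\delta_E\omega=-\omega_\zeta\,\delta Z/J,\qquad
(\delta_Eu+\eta_x\delta_Ew)_s=\delta\uu-\omega(1)\delta\eta-(w_s\delta\eta)_x .
\]
We integrate by parts, use $(\psi_s)_x=u_s\eta_x-w_s$, and add the variation of
the potential energy. The result is
\begin{equation}\label{ham}
\delta H=\int_{\mathbb R}\ip{F}{\delta X}\,dx ,
\end{equation}
with the \emph{constant} symmetric bilinear form
\begin{align}
\ip{X}{\tilde X}&=Z(1)\tilde\uu+\uu\tilde Z(1)-\omega(1)Z(1)\tilde Z(1)
+\int_0^1\omega_\zeta Z\tilde Z\,d\zeta\notag\\
&=\int_0^1(J\tilde M+\tilde JM)\,d\zeta .\label{form}
\end{align}
Only the chain rule and integration by parts were used, so \eqref{ham} holds at
each order of the long-wave expansion. For $\omega=0$ this is the structure of
\cite{Z68}, and for constant $\omega$ that of \cite{Wah}. The form may be
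indefinite or degenerate. We shall never need to invert it.

\section{Simple waves and the dispersion relation}

A state independent of $x$ is a current, with $U(Z(\zeta))=M(\zeta)$. We assume
that the Burns condition \cite{Bur}
\begin{equation}\label{burns}
gI_2=1,\qquad I_j:=\int_0^h\frac{dz}{Q^j},\qquad Q:=c-U,
\end{equation}
has a root $c>\max U$. This is the speed of long right-moving waves without a
critical layer. Left-moving waves are covered by reflection.

The linearisation of $F$ on perturbations independent of $x$ is
\[
A\,\delta X=\Big(\int_0^\zeta(M\delta J+J\delta M)\,d\zeta,\
\uu\,\delta\uu+g\,\delta\eta\Big).
\]
By \eqref{ham}, $A$ is symmetric for the form \eqref{form}. In the coordinates
$(\delta J,\delta\uu)$ the operator $A-c$ is an invertible multiplication plus a
compact operator, so it is Fredholm of index zero. On its kernel
$Q\delta J=J\delta M$ and $Q_s\delta\uu=g\delta\eta$. By \eqref{M} the first
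relation gives $(Q\delta M)_\zeta=0$, and therefore $Q\delta M=g\delta\eta$. In
view of \eqref{burns}, the kernel is spanned by the vector $X'$ with
\begin{equation}\label{sw}
M'=\frac gQ,\qquad J'=\frac{gJ}{Q^2},\qquad \ip{X'}{X'}=2g^2I_3>0 .
\end{equation}
The range of $A-c$ has codimension one and is orthogonal to $X'$. It follows that
$c$ is an isolated simple eigenvalue, and that $A-c$ is invertible on the
orthogonal complement of $X'$.

The integral curve of \eqref{sw} through the given current is the \emph{simple
wave}, cf.\ \cite{Fr}. It is a family of currents parametrised by the depth, and
the prime means $d/dh$ along it. From \eqref{sw} and \eqref{burns},
\begin{equation}\label{cp}
I_j'=(j+1)gI_{j+2}-jc'I_{j+1},\qquad c'=\frac{3gI_4}{2I_3}>0 .
\end{equation}
Let $s$ be the arc length, $ds=\ip{X'}{X'}^{1/2}dh$, and let a dot mean $d/ds$.
We call
\[
\kappa=\ip{\ddot X}{\ddot X}
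=\frac{\ip{X''}{X''}\ip{X'}{X'}-\ip{X'}{X''}^2}{\ip{X'}{X'}^3}
\]
the curvature of the simple wave. Differentiating \eqref{sw} gives
\begin{equation}\label{kap}
2g^2I_3\,\kappa=\frac{3g^2I_7-5gc'I_6+2c'^2I_5}{I_3}
-\Big(\frac{4gI_5-3c'I_4}{2I_3}\Big)^2 .
\end{equation}

Next consider a linear wave $\delta Z=f(z)e^{ik(x-\Lambda t)}$. The amplitudes of
$\delta_E\psi$, $\delta_E\omega$ and $\delta\uu$ are $(\Lambda-U)f$, $-U_{zz}f$
and $((\Lambda-U)f_z)_s$. Therefore
\begin{equation}\label{ray}
\begin{gathered}
\big((\Lambda-U)^2f_z\big)_z=k^2(\Lambda-U)^2f,\qquad f(0)=0,\\
(\Lambda-U)^2f_z=(g+\sigma k^2)f\quad\text{at }z=h .
\end{gathered}
\end{equation}
The quotient $f/((\Lambda-U)^2f_z)=\sum_j\theta_j(z)(-k^2)^j$ obeys a Riccati
equation, which gives
\begin{equation}\label{th}
\theta_0=\int_0^z\frac{dz}{(\Lambda-U)^2},\qquad
\theta_{j+1}=\int_0^z(\Lambda-U)^2\sum_{i=0}^j\theta_i\theta_{j-i}\,dz .
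\end{equation}
With $T_j(\Lambda)=\theta_j(h)-\sigma^j/g^{j+1}$, the dispersion relation is
$\sum_jT_j(\Lambda)(-k^2)^j=0$. Its solution is
\[
\Lambda=c-\lambda_1k^2+\lambda_2k^4-\lambda_3k^6+\dots,
\]
where, with everything evaluated at $\Lambda=c$,
\begin{equation}\label{lam}
\begin{split}
2I_3\lambda_1&=T_1,\\
2I_3\lambda_2&=T_2+\lambda_1\partial_\Lambda T_1+3I_4\lambda_1^2,\\
2I_3\lambda_3&=T_3+\lambda_1\partial_\Lambda T_2+\lambda_2\partial_\Lambda T_1
+\tfrac12\lambda_1^2\partial_\Lambda^2T_1
+6I_4\lambda_1\lambda_2-4I_5\lambda_1^3 .
\end{split}
\end{equation}
We regard $c$ and the $\lambda_j$ as functions of $s$. By \eqref{sw} and
\eqref{cp}, all their derivatives are given by quadratures of the profile $U$.

\section{The third-order KdV-type equation}\label{red}

Let $s=0$ correspond to the given current. Put $r=\dot X(0)$, so that
$\ip rr=1$, and let $\Pi=1-r\ip r\cdot$ be the projection on $r^\perp$. During
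the derivation we measure $X$ and $F$ from their undisturbed values and use the
frame moving with speed $c$. This preserves \eqref{ham} for a correspondingly
modified $H$. Now $Ar=0$, and $A$ is invertible on $r^\perp$.

Let $AX+A_1X_{xx}+\dots$ be the linear part of $F$. We may assume that
$\Pi A_1r=0$. Indeed, put $b=-A^{-1}\Pi A_1r$ and
$\Omega=b\ip r\cdot-r\ip b\cdot$. Since $\Omega$ is skew, the formal substitution
$X\to e^{\Omega\partial_x^2}X$ preserves \eqref{ham}. It does not affect the
uniform states or the dispersion relation, and it replaces $A_1r$ by $A_1r+Ab$.

As in \cite{Iv,GPR}, we express all variables through a single amplitude $v$. The
KdV scaling is $v\sim\varepsilon$, $\partial_x\sim\varepsilon^{1/2}$, so we give
$v$ weight 2 and $\partial_x$ weight 1. We look for differential polynomials,
indexed by weight, such that
\[
X=\Phi[v]=rv+\Phi_4+\Phi_6,\qquad v_t+K=0,\qquad K=K_5+K_7+K_9,
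\]
with $\Phi_4,\Phi_6\in r^\perp$. The residual in \eqref{sys} is
$\mathcal R=\partial_xF[\Phi]-d\Phi\,K$, where $d\Phi$ is the Fr\'echet
derivative. We require
\begin{equation}\label{res}
\mathcal R_5=\mathcal R_7=0,\qquad \ip r{\mathcal R_9}=0 .
\end{equation}
The rest of $\mathcal R_9$ is then removed by adding
$\Phi_8=-A^{-1}\partial_x^{-1}\mathcal R_9$ to $\Phi$. This term may be nonlocal,
but it does not affect $K_5,K_7,K_9$.

\medskip\noindent\emph{Existence and uniqueness.}
Let $F_j$ be the part of $F[\Phi]$ of weight $j$. The conditions \eqref{res} are
\[
K_{j+1}=\partial_x\ip r{F_j}\quad(j=4,6,8),\qquad \Pi F_4=0,\qquad
\partial_x\Pi F_6=d\Phi_4\,K_5 .
\]
Here $F_j$ is $A\Phi_j$ plus terms involving only the earlier $\Phi_i$, and
$\ip r{A\,\cdot}=0$. Thus $K_5=k_1vv_x+k_2v_{xxx}$ for some constants $k_1,k_2$.
Since $\Pi A_1r=0$, we have $\Phi_4=av^2$ with $a\in r^\perp$. The expression
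$d\Phi_4K_5=2avK_5$ is a total derivative, and the last condition becomes
\begin{equation}\label{G}
\Pi F_6=aG,\qquad G=\tfrac23k_1v^3+k_2(2vv_{xx}-v_x^2).
\end{equation}
Hence $K_5,\Phi_4,K_7,\Phi_6,K_9$ are determined uniquely, in this order. We now
find $K$ without carrying out the recursion.

\medskip\noindent\emph{The linearisation of $K$.}
Linearise at a constant $v$. Let $R(v,k^2)$ and $ik\tilde\Lambda(v,k^2)$ be the
symbols of $d\Phi$ and $dK$, and let $L$ be the symbol of $dF$ at the uniform
state $\Phi[v]$. We count degrees in the variables $(v,k^2)$. By \eqref{res},
$(L-\tilde\Lambda)R$ starts in degree 3, and its part of degree 3 is orthogonal
to $r$.

The operator $L$ is symmetric by \eqref{ham}, and its eigenvector for the
eigenvalue $\Lambda$ is $r$ plus terms of positive degree. Pairing with this
eigenvector shows that $\tilde\Lambda=\Lambda$ through degree 3.

At $k=0$ the vector $R=d\Phi/dv$ differs by $\OO(v^3)$ from the eigenvector
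normalised by $\ip r\cdot=1$. So for constant $v$ we have
$\Phi[v]=X(s)+\OO(v^4)$, where
\[
v=\ip r{X(s)}=s-\tfrac16\kappa s^3+\OO(s^4).
\]
We used $\ip{\dot X}{\ddot X}=0$ and $\ip{\dot X}{\dddot X}=-\kappa$. Therefore
$a=\frac12\ddot X(0)$ and, through degree 3,
\begin{equation}\label{lin}
\tilde\Lambda=c(s)-c(0)-\lambda_1(s)k^2+\lambda_2(s)k^4-\lambda_3(s)k^6,\qquad
s=v+\tfrac16\kappa v^3 .
\end{equation}
In particular $k_1=\dot c$ and $k_2=\lambda_1$.

\medskip\noindent\emph{The remaining terms.}
By \eqref{ham},
\[
\frac{\delta H[\Phi]}{\delta v}=\ip rF+(d\Phi_4+d\Phi_6)^*\,\Pi F .
\]
The series $\Pi F$ starts with \eqref{G}. Through weight 8 the last term is
therefore $2\ip aa vG=\frac12\kappa vG$. Now
\[
\tfrac12vG=\tfrac13\dot c\,v^4+\lambda_1(v^2v_{xx}+vv_x^2)-\tfrac32\lambda_1vv_x^2,
\]
and both $v^4$ and $v^2v_{xx}+vv_x^2$ are variational derivatives. Thus
\[
K=\partial_x\Big(\frac{\delta\mathcal H}{\delta v}
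+\tfrac32\kappa\lambda_1vv_x^2\Big)
\]
for a functional $\mathcal H$ whose density has even weights not exceeding 10.
Integration by parts brings any such functional to the form
\[
\mathcal H=\int\Big(f_0(v)-\tfrac12f_1(v)v_x^2+\tfrac12f_2(v)v_{xx}^2
-\tfrac12f_3v_{xxx}^2\Big)dx .
\]
The term $vv_x^2$ has zero linearisation at constants, so
$\tilde\Lambda=d^2f_0/dv^2-f_1k^2+f_2k^4-f_3k^6$. Comparison with \eqref{lin}
determines the $f_j$. Restoring the original frame and the scale parameter, we
have proved the following.

\begin{theorem}\label{t1}
For any current satisfying \eqref{burns} and any $\sigma\ge0$, the substitution
$X=\Phi[v]+\Phi_8$ solves \eqref{sys} up to a residual of relative order
$\varepsilon^4$, provided that
\begin{align}
v_t&+cv_x+\varepsilon\big(\dot c\,vv_x+\lambda_1v_{3x}\big)\notag\\
&+\varepsilon^2\Big(\lambda_2v_{5x}+\dot\lambda_1(vv_{3x}+2v_xv_{xx})
+\tfrac12\ddot c\,v^2v_x\Big)\notag\\
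&+\varepsilon^3\Big(\lambda_3v_{7x}
+\dot\lambda_2(vv_{5x}+3v_xv_{4x}+5v_{xx}v_{3x})
+\tfrac16(\dddot c+\kappa\dot c)v^3v_x\notag\\
&\qquad+\tfrac12\ddot\lambda_1(v^2v_{3x}+4vv_xv_{xx}+v_x^3)
+\tfrac32\kappa\lambda_1(2vv_xv_{xx}+v_x^3)\Big)=0 .\label{kdv7}
\end{align}
\end{theorem}

The first two lines form an HKdV equation of the type studied in \cite{Iv}, here
for an arbitrary current.

\section{Near-identity transformation and the obstacle to integrability}

We have $\dot c>0$ by \eqref{cp}, and from now on we assume $\lambda_1\ne0$. Put
\[
v=mW,\qquad m=6\lambda_1/\dot c,\qquad \tau=\varepsilon\lambda_1t .
\]
In the moving frame \eqref{kdv7} becomes
\begin{align}
W_\tau&+W_{3x}+6WW_x
+\varepsilon\big(a_1W_{5x}+a_2WW_{3x}+a_3W_xW_{xx}+a_4W^2W_x\big)\notag\\
&+\varepsilon^2\big(b_1W_{7x}+b_2WW_{5x}+b_3W_xW_{4x}+b_4W^2W_{3x}\notag\\
&\qquad+b_5W_{xx}W_{3x}+b_6WW_xW_{xx}+b_7W^3W_x+b_8W_x^3\big)=0 .\label{gen}
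\end{align}
A NIT is the Lie transformation generated by
$\varepsilon\phi_1+\varepsilon^2\phi_2$, where
\begin{align*}
\phi_1&\in\mathrm{span}\{W^2,\ W_{xx},\ W_x\partial_x^{-1}W\},\\
\phi_2&\in\mathrm{span}\{W^3,\ WW_{xx},\ W_x^2,\ W_{4x},\
(W_{3x}+6WW_x)\partial_x^{-1}W,\ W_x\partial_x^{-1}W^2\}.
\end{align*}
We use the following result of Hiraoka and Kodama \cite[Proposition 3.1(ii),
Lemma 5.1 and its proof]{HK}. Put
\begin{align}
\mu={}&-560b_1+170b_2-60b_3-8b_4+24b_5-9b_6+3b_7+24b_8\notag\\
&+\tfrac{10}3a_1(240a_1-67a_2+6a_4)+\tfrac13a_2(4a_2+30a_3+a_4)
-a_3(2a_3+a_4).\label{HK}
\end{align}
Then $\mu=0$ is equivalent to each of the following statements.
\begin{itemize}
\item[(a)] A NIT takes \eqref{gen}, up to $\OO(\varepsilon^3)$, to the integrable
equation
\[
E_\tau+\mathcal K_3[E]+\varepsilon a_1\mathcal K_5[E]
+\varepsilon^2b_1\mathcal K_7[E]=0,
\]
where $\mathcal K_j[E]=E_{jx}+\dots$ are the flows of the KdV hierarchy.
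\item[(b)] The KdV density $\rho_8=W_{xx}^2-10WW_x^2+5W^4$ can be corrected by
differential polynomials of weights 10 and 12 so that \eqref{gen} conserves its
integral up to $\OO(\varepsilon^3)$.
\end{itemize}
The corrections in (b) solve linear systems with numerical matrices, and $\mu=0$
is their only solvability condition. When it holds we say that the waves are
\emph{integrable at third order}. The coefficients of the NIT are given in
\cite{HK}.

For equation \eqref{kdv7},
\begin{gather*}
a_1=\frac{\lambda_2}{\lambda_1},\qquad
a_3=2a_2=\frac{2m\dot\lambda_1}{\lambda_1},\qquad
a_4=\frac{3m\ddot c}{\dot c},\qquad b_1=\frac{\lambda_3}{\lambda_1},\\
(b_2,b_3,b_5)=\frac{m\dot\lambda_2}{\lambda_1}(1,3,5),\qquad
b_7=m^2\Big(\frac{\dddot c}{\dot c}+\kappa\Big),\\
(b_4,b_6,b_8)=\frac{m^2\ddot\lambda_1}{2\lambda_1}(1,4,1)
+m^2\kappa\big(0,3,\tfrac32\big).
\end{gather*}
Substitution in \eqref{HK} gives our main formula.

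\begin{theorem}\label{t2}
Long waves on a current satisfying \eqref{burns}, with $\lambda_1\ne0$, are
integrable at third order if and only if the following number vanishes:
\begin{align}
\mu={}&800\frac{\lambda_2^2}{\lambda_1^2}-560\frac{\lambda_3}{\lambda_1}
+\frac m{\lambda_1}\Big(110\dot\lambda_2
-\frac{670}3\frac{\lambda_2\dot\lambda_1}{\lambda_1}
+60\frac{\lambda_2\ddot c}{\dot c}\Big)\notag\\
&+m^2\Big(3\frac{\dddot c}{\dot c}-10\frac{\ddot\lambda_1}{\lambda_1}
+\frac{40}3\frac{\dot\lambda_1^2}{\lambda_1^2}
-5\frac{\dot\lambda_1\ddot c}{\lambda_1\dot c}+12\kappa\Big).\label{mu}
\end{align}
\end{theorem}

\medskip\noindent\emph{The next order.}
The function $\mu(s)$ also gives a necessary condition at fourth order. Include
$\Phi_8$ in $\Phi$, and add $K_{11}=\partial_x\ip r{F_{10}}$ to $K$. Then
$\mathcal R$ starts at weight 11, and $\ip r{\mathcal R_{11}}=0$.

Modulo total derivatives, every differential polynomial of weight 9 is a multiple
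of $v_x^3$. So the only nonlocal terms in $\Phi_8$ and $K_{11}$ are multiples of
$\partial_x^{-1}v_x^3$ and $v_x\partial_x^{-1}v_x^3$. They are unchanged when a
constant is added to $v$. The second one contributes a local density to the time
derivative of a local functional, because $v_x$ times a variational derivative is
a total derivative.

Absence of obstacles at this order means that both $\rho_6=W_x^2-2W^3$ and
$\rho_8$ admit three corrections \cite[Proposition 3.1(iii) and Lemma 5.1]{HK}.
Suppose that this is so. The corrected densities $\hat\rho_6$ and $\hat\rho_8$
then have time derivatives which are total $x$-derivatives through weights 15 and
17 respectively.

Replace $v$ by $v+s$ and calculate modulo $s^2$. Any expression $f$ becomes
$f+s\,\partial f/\partial v$, and $\partial/\partial v$ lowers the weight by 2.
The new $\Phi$ has constant term $X(s)$ and linear term $\dot X(s)v$. The new
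residual starts at weight 9 with $s\,\partial\mathcal R_{11}/\partial v$, which
is orthogonal to $\dot X(s)$ modulo $s^2$. So the shifted pair, truncated at
weights 6 and 9, satisfies \eqref{res} at the state $X(s)$. By uniqueness, the
local change of variable $\tilde v=\ip{\dot X(s)}{\Phi[v+s]-X(s)}$, truncated at
weight 6, takes the shifted equation to \eqref{kdv7} at that state.

The density $\hat\rho_8[v+s]$ is conserved by the shifted equation through weight
15, and so is $s\hat\rho_6$. Since $\partial\rho_8/\partial W=-10\rho_6$, adding
a multiple of $s\hat\rho_6$ to $\hat\rho_8[v+s]$ removes its part of weight 6.
The leading part is then a KdV density of weight 8, equal to $\rho_8+\OO(s)$.
Thus (b) holds at $X(s)$ modulo $s^2$, and its solvability condition gives
$\mu(s)=\OO(s^2)$. We conclude that
\begin{equation}\label{four}
\text{integrability at fourth order requires }\ \mu=\dot\mu=0 .
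\end{equation}

\section{Constant vorticity and surface tension}

Let $U_z=\gamma$ be constant, and put $C=c-U(h)$. The Burns condition is
$C(C+\gamma h)=gh$. We introduce
\begin{gather*}
S=2C+\gamma h=\sqrt{4gh+\gamma^2h^2},\qquad
q=\frac CS=\frac12\Big(1-\frac{\gamma h}S\Big),\qquad p=1-q,\\
n=pq,\qquad N=1-n,\qquad \beta=\frac\sigma{gh^2},\qquad \nu=q-3p\beta .
\end{gather*}
As $\gamma$ runs over $\mathbb R$, $q$ runs over $(0,1)$, and $\gamma=0$
corresponds to $q=\frac12$. The parameter $\beta$ is the Bond number.

Problem \eqref{ray} is solved by $f=\sinh(kz)/(\Lambda-U)$. With
$\Lambda-U(h)=C(1+e)$, the surface condition is
\[
q(1+e)^2kh\coth kh+(p-q)(1+e)=p(1+\beta k^2h^2).
\]
In terms of $Y=-k^2h^2/3$ it reads
\[
e+qe^2=q(1+e)^2\big(Y+\tfrac15Y^2+\tfrac2{35}Y^3+\dots\big)-3p\beta Y .
\]
Hence $\lambda_j=Ch^{2j}e_j/3^j$, where
\[
e_1=\nu,\qquad e_2=q\big(\tfrac15+2\nu-\nu^2\big),\qquad
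e_3=q\big(2(1-\nu)e_2+\nu^2+\tfrac25\nu+\tfrac2{35}\big).
\]

Let $D=h\,d/dh$ along the simple wave, on which $g,\gamma,\sigma$ are fixed. From
the Burns condition and \eqref{sw},
\begin{gather*}
DC=qC,\qquad DS=(1-2n)S,\qquad D\uu=pS,\qquad Dc=NS,\\
Dq=-n(1-2q),\qquad Dn=-n(1-4n),\\
D\nu=q(1+2q)-(2-q+2q^2)\nu .
\end{gather*}
The quadratic form of \eqref{form} reduces to
$2\,\delta h\,\delta(\uu-\frac12\gamma h)$. It follows that $\ell:=Ds=\sqrt{hS}$,
$D\ell=N\ell$ and $\kappa=-(\ddot h/\dot h)^2$. Applying $d/ds=\ell^{-1}D$ we
obtain
\begin{gather*}
m=\frac{2q\nu h^2\ell}N,\qquad \ell^2\kappa=-n^2,\qquad
\frac{\ell\ddot c}{\dot c}=-\frac{3n^2}N,\qquad
\frac{\ell^2\dddot c}{\dot c}=\frac{3n^2(3-8n)}N,\\
\ell\dot\lambda_1=\tfrac13Ch^2q(1+2q+2p\nu),\\
\ell^2\ddot\lambda_1=\tfrac13Ch^2\big(q^2(5+15q-14q^2)+2n(7n-2)\nu\big),\\
\ell\dot\lambda_2=\tfrac19Ch^4q\Big(\tfrac15(3+14q+18q^2)+(2+8q-12q^2)\nu
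+(1-6n)\nu^2\Big).
\end{gather*}
We insert these in \eqref{mu}. The coefficients of the powers of $\nu$ in
$9\mu/h^4$ are
\begin{align*}
\nu^{-2}:\quad&32q^2,\\
\nu^{-1}:\quad&-32q+416q^2-\frac{268q^3(1+2q)}N,\\
\nu^0:\quad&-224q+864q^2+\frac{q^2(396-1368q-2448q^2)}N\\
&\qquad+\frac{q^4(264+2352q+1704q^2)}{N^2},\\
\nu^1:\quad&-560q+160q^2+\frac{q^2(1320+1260q+120q^2)}N\\
&\qquad-\frac{q^4(2040-840q+960q^2)}{N^2}+\frac{540q^5p^2(1+2q)}{N^3},\\
\nu^2:\quad&q^2\Big(-320+\frac{660-1280n}N+\frac{1440n-2472n^2}{N^2}
+\frac{972n^2-1512n^3}{N^3}\Big).
\end{align*}
Over common denominators this is
\begin{equation}\label{muc}
\mu=\frac{4h^4}9\Big(\frac{8q^2}{\nu^2}-\frac{qP_1}{N\nu}+\frac{qP_2}{N^2}
+\frac{5qP_3\,\nu}{N^3}+\frac{5q^2P_4\,\nu^2}{N^3}\Big),
\end{equation}
with
\begin{align*}
P_1&=8-112q+179q^2+30q^3,\\
P_2&=-56+427q-1041q^2+655q^3+370q^4+30q^5,\\
P_3&=-28+158q-261q^2+220q^3-8q^4-102q^5+8q^6+20q^7,\\
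P_4&=17-10n-34n^2 .
\end{align*}

\medskip\noindent\emph{Weak surface tension.}
Suppose that $\lambda_1>0$, so that $\nu=q\xi$ with $0<\xi\le1$. Since
$n\le\frac14$ we have $P_4>0$, and
\begin{equation}\label{low}
\frac{9\xi^2\mu}{4h^4}>8-\frac{P_1\xi}N+\frac{qP_2\xi^2}{N^2}
+\frac{5q^2P_3\xi^3}{N^3}.
\end{equation}
We show that the right-hand side is positive. Using $p+q=1$ we write
\begin{equation}\label{P3}
\begin{split}
P_3={}&-28p^7-38p^6q+99p^5q^2+305p^4q^3\\
&+442p^3q^4+366p^2q^5+107pq^6+7q^7 .
\end{split}
\end{equation}

If $q\ge\frac12$, then $P_3>0$ by \eqref{P3}. Moreover
\begin{align*}
32qP_2-P_1^2&=-64-1744q^2+6304q^3-4361q^4+1100q^5+60q^6\\
&\ge q^2(-2000+6304q-3811q^2).
\end{align*}
The last bracket is concave, and positive at $q=\frac12$ and $q=1$. So the first
three terms on the right of \eqref{low} form a quadratic in $\xi/N$ with negative
discriminant, and their sum is positive.

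If $q\le\frac12$, we write the right-hand side of \eqref{low} as
\[
8(1-\xi)+\frac{q\xi}N\Big[104-171q-30q^2+\frac{P_2\xi}N
+\frac{5qP_3\xi^2}{N^2}\Big].
\]
We have $P_2+56(1-2q)=q(315-1041q+655q^2+370q^3+30q^4)$, and the last factor
decreases on $[0,\frac12]$ to $51/8$. With $N\ge\frac34$ this gives
$P_2\xi/N\ge-75(1-2q)$. By \eqref{P3}, $P_3\ge-38p^6$. With $N\ge p$ and
$qp^3\le27/256$ this gives $5qP_3\xi^2/N^2\ge-190qp^4>-22p$. The square bracket
therefore exceeds
\[
104-186q-75(1-2q)-22(1-q)=7(1-2q)\ge0 .
\]
Thus $\mu>0$ in both cases.

\medskip\noindent\emph{Irrotational waves.}
For $q=\frac12$ and $B=2\nu=1-3\beta$, formula \eqref{muc} becomes
\begin{equation}\label{irr}
\mu=\frac{2h^4}{27B^2}\big(55B^4+175B^3+17B^2-4B+48\big).
\end{equation}
The quartic is positive for $0\le B\le1$. By Descartes' rule it has at most two
negative roots, counted with multiplicity. Its signs at
$\beta=0.59,\ 0.60,\ 1.34,\ 1.35$ are $+,-,-,+$. So it has exactly two negative
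roots, and both are simple. Along the simple wave the flow stays irrotational and
$D\beta=-2\beta$. Hence $\dot\mu\ne0$ at both roots, and condition \eqref{four}
fails. We have proved the following.

\begin{theorem}\label{t3}
For constant vorticity and $\nu\ne0$, long waves are integrable at third order
exactly when \eqref{muc} vanishes. In particular:
\begin{itemize}
\item[(i)] For every $\gamma$ and every $0\le\beta<q/(3p)$, which includes all
pure gravity waves, $\mu>0$. The second order cannot be improved.
\item[(ii)] For $\gamma=0$ the waves are integrable at third order at exactly two
Bond numbers, $\beta_1\in(0.59,0.60)$ and $\beta_2\in(1.34,1.35)$. They are not
integrable at fourth order for any $\beta\ne\frac13$.
\end{itemize}
\end{theorem}

There is an independent check. At $\beta=0$ and $h=1$, \eqref{irr} gives
$\mu=194/9$. The known third-order equation for the elevation
\cite[Eq.~(16)]{HFS}, written in the form \eqref{gen}, has
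\[
(a_j)=\big(\tfrac{19}{60},\tfrac53,\tfrac{23}6,-1\big),\qquad
(b_j)=\big(\tfrac{55}{504},\tfrac{19}{20},\tfrac{1079}{360},\tfrac56,
\tfrac{317}{72},\tfrac{23}6,\tfrac13,\tfrac{19}{12}\big).
\]
For these coefficients \eqref{HK} also gives $194/9$.

\section{Gravity waves on a curved current}

Now let $\sigma=0$ and $U=\mathrm{Fr}\,\sqrt{gh}\;U_*(z/h)$, where
$\mathrm{Fr}\ge0$ is the Froude number. We assume that the smooth profile $U_*$
attains its maximum on $[0,1]$ only at the surface, and that
\begin{equation}\label{prof}
\partial_zU_*(1)=0,\qquad \partial_z^2U_*(1)<0 .
\end{equation}
An example is the parabolic profile of open channel flow, $U_*=2z-z^2$.

By \eqref{prof}, $I_2\to\infty$ as $c\downarrow\max U$. So \eqref{burns} has a
unique root $c>\max U$ for every $\mathrm{Fr}\ge0$, and it is analytic in
$\mathrm{Fr}$. Also $\lambda_1>0$ by \eqref{th} and \eqref{lam}. Hence $\mu$ is a
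real-analytic function of $\mathrm{Fr}\in[0,\infty)$. It equals $194h^4/9$ at
$\mathrm{Fr}=0$. We show that it is negative for large $\mathrm{Fr}$.

The sign of $\mu$ does not depend on the units, so we take $h=1$, $U=U_*$ and
$g=\mathrm{Fr}^{-2}$ at the given state. Put $d=\sqrt{c-U(1)}$ and $y=1-z+d$. By
\eqref{burns}, $d\to0$ as $\mathrm{Fr}\to\infty$. We write $\asymp$ for two-sided
bounds with positive constants independent of $d$. Then $Q\asymp y^2$, and
\eqref{burns} and \eqref{cp} give
\[
I_j\asymp d^{1-2j},\qquad g\asymp d^3,\qquad c'\asymp d .
\]
From \eqref{th} we get $\theta_0=\OO(y^{-3})$, with $\theta_0\asymp y^{-3}$ for
$z\ge\frac14$. Next $\theta_1=\OO(y^{-1})$, with $\theta_1\asymp y^{-1}$ for
$z\ge\frac12$. The integrands of $\theta_2$ and $\theta_3$ are then bounded, and
that of $\theta_3$ is at least $Q^2\theta_1^2$. Thus
\[
T_1\asymp d^{-1},\qquad T_2=\OO(1),\qquad T_3\asymp1 .
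\]

To estimate derivatives, we call a \emph{monomial} an integral of a product of
integer powers of the $Q(\zeta_i)$ against $\prod_iJ(\zeta_i)\,d\zeta_i$, taken
over a fixed region of the labels. Monomials are positive, and each $I_j$ and
each of $T_1,T_2,T_3$ is a finite sum of them. Since $Q\ge d^2$, the derivative
$\partial_\Lambda^iT_j$ is a linear combination of monomials of size
$\OO(d^{-2i}T_j)$. Now \eqref{lam} gives
\begin{equation}\label{est}
\lambda_1\asymp d^4,\qquad \lambda_2=\OO(d^5),\qquad
2I_3\lambda_3=T_3+\OO(d^2).
\end{equation}

Along the simple wave $Q'=c'-g/Q$ and $J'=gJ/Q^2$, so $Q'/Q$ and $J'/J$ are
uniformly $\OO(d^{-1})$. Every monomial $\mathcal M$ therefore satisfies
$\mathcal M'/\mathcal M=\OO(d^{-1})$, and \eqref{cp} gives $c''=\OO(1)$.
Differentiating again, $Q''/Q$ and $J''/J$ are $\OO(d^{-2})$, and so is
$\mathcal M''/\mathcal M$.

It follows that each of $f=c',\ \lambda_1,\ s'$ satisfies $f'/f=\OO(d^{-1})$ and
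$f''/f=\OO(d^{-2})$, and that $\lambda_2'=\OO(d^4)$. By \eqref{kap},
$s'^2\kappa=\OO(d^{-2})$. Finally $m/s'=6\lambda_1/c'=\OO(d^3)$. The groups of
terms with the factors $m$ and $m^2$ in \eqref{mu} are therefore $\OO(d^3)$ and
$\OO(d^4)$. Together with \eqref{est} this gives
\[
\mu=-560\,\frac{T_3}{T_1}+\OO(d^2),\qquad \frac{T_3}{T_1}\asymp d .
\]
So $\mu<0$ for all large $\mathrm{Fr}$. Thus $\mu$ changes sign, and its zeros
lie in a compact interval. Being analytic, it has finitely many of them.

\begin{theorem}\label{t4}
Let the smooth profile $U_*$ attain its maximum only at the surface and satisfy
\eqref{prof}. Then the set of Froude numbers at which long gravity waves on this
current are integrable at third order is finite and non-empty.
\end{theorem}

\section{Discussion}

We have carried the reduction of the water wave problem to an integrable equation
one order further than in \cite{Iv}, for an arbitrary current, and found exactly
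when this is possible. At second order the reduction always succeeds. At third
order it requires one condition. For gravity waves no linear current meets this
condition, while a parabolic current of suitable strength does.

The derivation of \eqref{kdv7} and \eqref{mu} uses only the structure
\eqref{sys}, \eqref{ham}, the parity of $F$, and a simple long-wave speed. It can
therefore be applied to other systems with these properties. For scalar
Hamiltonian equations, integrability constraints among the higher dispersive
coefficients appear in \cite{DLYZ}. In our setting the eliminated components enter
through one additional number, the curvature $\kappa$. A different notion of
asymptotic integrability, also based on the dispersion relation but concerning
short wave packets, is studied in \cite{Kam}.

We have not estimated the distance between exact solutions of the Euler equations
and solutions of the integrable model. Theorem \ref{t4} does not locate the
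special Froude numbers, and we do not know whether the parabolic current has only
one. Whether some current is integrable at fourth order also remains open, and
\eqref{four} is a necessary condition for it.

\end{document}
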